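\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\U{\mathcal U}
\def\I{\mathcal I}
\def\m{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\len}{length}

\begin{document}
\title[Interpolation on Fano hypersurfaces]{Interpolation on Fano hypersurfaces\\ in an almost optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14N25, 14J45, 14M22}

\begin{abstract}
Let $X$ be a general hypersurface of degree $d$ in $\P^n$, $3\le d\le n$. For $n\geq 5$ we show that $X$ carries smooth curves of genus $g$ and degree $e$ through the expected number of general points as soon as their expected dimension $(n+1-d)e-(n-4)(g-1)$ exceeds a constant depending only on $n$. There are no congruence conditions, and the bound on $e$ is optimal up to an additive constant independent of $g$. For rational curves and $d<n$ we obtain every degree.
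\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection{Balance and interpolation}
We work over $\mathbb C$. Let $C$ be a smooth connected curve with normal bundle $N$ on a smooth projective variety $X$ of dimension $r+1$. If $C$ is \emph{regular}, i.e. $H^1(N)=0$, it moves in a smooth family of dimension $\chi(N)$. Passing through a point imposes $r$ conditions, so the family can reach at most $\lfloor\chi(N)/r\rfloor$ general points.

Following Ran \cite{ran}, a regular curve is called \emph{balanced} if $\chi(N)\ge r$ and, for a general effective divisor $D_t$ of any degree $t$, either $H^0(N(-D_t))=0$ or $H^1(N(-D_t))=0$. The deformations of a balanced curve do reach $\lfloor\chi(N)/r\rfloor$ general points. \emph{Ultra-balance}, recalled in \S\ref{bundle-sec}, is the corresponding property for incidence to general subvarieties.

Suppose $X\subset\P^n$ is a hypersurface of degree $d\le n$, with index $\iota=n+1-d$, and $C$ has genus $g$ and degree $e$. Then $r=n-2$ and $\chi(N)$ equals
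\[\chi(g,e):=\iota e-(n-4)(g-1).\]
So a balanced curve can exist only if
\begin{equation}\label{necessary}
\chi(g,e)\ge n-2.
\end{equation}
We ask how close this condition is to being sufficient.

\subsection{Known results}
In $\P^n$, interpolation was established by Sacchiero \cite{sac} for rational curves and by Atanasov, Larson and Yang \cite{aly} for nonspecial curves. Larson and Vogt \cite{lv} settled it for all Brill--Noether curves. See \cite{cao,cl} for rational curves in some other ambient spaces and \cite{clv} for a survey.

On a general hypersurface of degree $3\le d\le n$, Coskun and Riedl \cite{cr} found rational curves of each degree $e\le n$ with evenly split normal bundle. Ran \cite{ran0} obtained balanced rational curves of all degrees $e\ge n-1$ when $d=n$. For $d<n$ he obtained the degrees in certain arithmetic progressions.

The closest earlier work is Ran's paper \cite{ran}, which treats arbitrary genus. For $d=n$ and $g\geq1$ it gives ultra-balanced curves of all degrees $e\ge 4g(n-1)$. For $3\le d<n$ it gives balanced curves whose degrees lie in certain progressions depending on $g$, and leaves the ultra version open. The semistability results of \cite{ran2} for $d<n$ also carry congruence conditions. The parallel question for $T_X|_C$ is studied in \cite{ran}, and by Mioranci \cite{mio} in genus $0$. We do not consider it here.

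\subsection{New results}
Below, the meaning of `general hypersurface' may depend on $(g,e)$.

\begin{thm}\label{main}
For each $n\ge5$ there is a constant $c=c(n)$ with the following property. If $3\le d\le n$, $g\geq0$ and
\[\chi(g,e)\ge c,\]
then a general hypersurface of degree $d$ in $\P^n$ contains a smooth ultra-balanced curve of genus $g$ and degree $e$.
\end{thm}

Thus all degrees $e\ge\frac{n-4}{\iota}g+O(1)$ occur, and by \eqref{necessary} only the $O(1)$ can be improved. For $d=n$ this replaces the coefficient $4(n-1)$ of \cite{ran} by $n-4$. For $d<n$ it also removes the arithmetic conditions. The range goes well beyond the analogue of the Brill--Noether range, since a regular family with general moduli has $\chi(g,e)\ge3g-3$.

In genus $0$ no constant is needed.

\begin{thm}\label{rational}
Let $X\subset\P^n$, $n\ge4$, be a smooth hypersurface of degree $3\le d<n$ whose scheme of lines is smooth of dimension $2n-d-3$. Then $X$ contains a smooth balanced rational curve of every degree $e\ge1$.
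\end{thm}

The hypothesis holds for a general hypersurface and for every smooth cubic \cite[V.4]{kollar}. We also get an explicit range in every genus, and a statement for threefolds.

\begin{thm}\label{explicit}
Let $n\ge4$ and $3\le d\le n$. A general hypersurface of degree $d$ in $\P^n$ contains a smooth ultra-balanced curve of genus $g$ and degree $e$ in each of the following cases:

(i) $e\ge\lceil4/\iota\rceil(n-2)(g+1)$;

(ii) $n=4$ and $e\ge\varepsilon g+c(\varepsilon)$, where $\varepsilon>0$ is arbitrary and $c(\varepsilon)$ depends only on $\varepsilon$.
\end{thm}

\begin{cor}\label{points}
Let $X\subset\P^n$ be general of degree $3\le d\le n$.

(i) If $n\ge5$ and $t\ge c(n)/(n-2)$, then $t$ general points of $X$ lie on a smooth regular curve of genus $g$ and degree $e$ if and only if $\chi(g,e)\ge(n-2)t$.

(ii) If $n\geq 4$ and $t\ge2$, the least degree of a rational curve through $t$ general points of $X$ is $\lceil((n-2)(t-1)+2)/\iota\rceil$.
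\end{cor}

Part (ii) is due to Ran \cite{ran0} for $d=n$, and for infinitely many $t$ when $d<n$.

We do not compute $c(n)$, and for $g>0$ we do not settle the strip $n-2\le\chi(g,e)<c(n)$. It contains some exceptions, such as $(g,e)=(1,2)$ on a cubic. Whether it contains only finitely many remains open.

\subsection{Methods}
Unlike \cite{ran0,ran}, we keep $X$ fixed and degenerate only the curve.

Rational curves are built one line at a time, a move familiar from \cite{aly,lv}. Attaching a line imposes on conormal sections a double point on the variety of lines meeting the curve. As in Terracini's lemma, these conditions can fail to have maximal rank only if some section is singular along a whole curve. When the previous component is also a line, we exclude this by a variant of the classical proof that hyperplane sections of a smooth complete intersection have isolated singularities.

In higher genus the main task is to find regular curves of unbounded genus with bounded $\chi(N)$. Complete intersection curves have $\chi(N)<0$. We join many of them by rigid multisecant elliptic curves, obtaining a nodal curve with $\chi(N)=0$. Along a suitable sequence of cyclic \'etale covers of this curve, $h^1(N)$ stays bounded. It can then be killed by a bounded number of rational tails, as in Graber, Harris and Starr \cite{ghs}. A bounded number of rational handles makes the result balanced.

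\subsection{Contents}
\S\ref{bundle-sec} collects facts on bundles and nodal curves. Theorem \ref{rational} is proved in \S\ref{rational-sec}. In \S\ref{genus-sec} we pass from genus $0$ to arbitrary genus, on any Fano manifold. The application to hypersurfaces is in \S\ref{final-sec}.

\section{Balanced bundles and nodal curves}\label{bundle-sec}
\subsection{Basics}
Let $E$ be a bundle of rank $r$ on a smooth connected projective curve $C$. It has \emph{natural cohomology} if $h^0(E)h^1(E)=0$. It is \emph{balanced} if $H^1(E)=0$, $\chi(E)\ge r$, and $E(-D_t)$ has natural cohomology for every $t\ge0$. On $\P^1$ this means that $E\simeq b_1\O(a+1)\oplus b_0\O(a)$ with $a\ge0$.

A balanced bundle is \emph{ultra-balanced} if the map $H^0(E)\to\bigoplus U_i$ has maximal rank whenever $x_1,\dots,x_t$ are general points and the $U_i$ are general quotients of $E|_{x_i}$ of any prescribed dimensions $u_i$. The next lemma is due to Atanasov \cite{at}. We include a short proof.

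\begin{lem}\label{ultra}
Every balanced bundle is ultra-balanced.
\end{lem}
\begin{proof}
By Rado's theorem \cite{rado}, general vectors taken one from each of the subspaces $\Lambda_1,\dots,\Lambda_s$ of a vector space span a space of dimension
\[\min_{J\subset\{1,\dots,s\}}\Big(\dim\sum_{j\in J}\Lambda_j+s-|J|\Big).\]
Apply this to the images of the $E^*|_{x_i}$ in $H^0(E)^*$, the $i$-th repeated $u_i$ times. If $J$ involves $m$ of the points, then $|J|\le rm$, and by balance the sum has dimension $\min(h^0(E),rm)$. So the minimum is $\min(h^0(E),\sum u_i)$.
\end{proof}

\subsection{Modifying and covering}
Let $w$ be a line in a fibre $E|_x$. The \emph{up modification} $E'\supset E$ at $(x,w)$ consists of the sections having at worst a simple pole at $x$, in the direction $w$. By duality,
\begin{equation}\label{dual}
H^1(E')^*=\{\xi\in H^0(E^*\otimes K_C):\ \xi(w)=0\}.
\end{equation}

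\begin{lem}\label{modify}
Let $E'$ be obtained from $E$ by $j$ general up modifications.

(i) $h^1(E')=\max(0,h^1(E)-j)$.

(ii) Assume $H^1(E)=0$ and $\chi(E)\ge r$. Then $E'$ is balanced if $E$ is balanced, or if $H^0(E(-D_t))=0$ for some $t$ with $rt\le\chi(E)+j$.

(iii) If $j\ge h^1(E)+(r+1)s$, then $H^1(E'(-D))=0$ for \emph{every} effective divisor $D$ of degree at most $s$.
\end{lem}
\begin{proof}
Part (i) follows from \eqref{dual}. It shows that general up modifications preserve natural cohomology, which gives the first case of (ii). In the second case $E(-D_s)$, and hence $E'(-D_s)$, has natural cohomology for $s\ge t$. For $s\le t$ we have
\[h^1(E(-D_s))\le h^1(E(-D_t))=rt-\chi(E)\le j,\]
so $H^1(E'(-D_s))=0$.

For (iii), consider the projective scheme of pairs $(D,[\xi])$ with $D\in C^{(s)}$ and $0\ne\xi\in H^0(E^*\otimes K_C(D))$. Its dimension is at most $s+h^1(E)+rs-1$. An up modification replaces it by the closed subset where $\xi(w)=0$. For general $(x,w)$ this subset contains no irreducible component. So after $j$ steps the scheme is empty.
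\end{proof}

\begin{lem}\label{cover}
Assume that $C$ has positive genus and $H^1(E\otimes\eta)=0$ for some $\eta\in\Pic^0(C)$. Then there is a number $h$, and for every $b\ge1$ a connected \'etale cover $\pi_b$ of $C$ of degree $b$, such that $h^1(\pi_b^*E)\le h$.
\end{lem}
\begin{proof}
The set $\Theta$ of $\eta$ with $H^1(E\otimes\eta)\ne0$ is a proper closed subvariety of $\Pic^0(C)$. Choose a torsion point outside $\Theta$. It lies on a closed subgroup $S\simeq\mathbb R/\mathbb Z$ of the real torus $\Pic^0(C)$. Then $S\cap\Theta$ is a proper real analytic subset of a circle, hence finite. Put $h=\sum_{\eta\in S}h^1(E\otimes\eta)$.

The subgroup $S_b\subset S$ of order $b$ defines a connected cyclic \'etale cover $\pi_b$ with $\pi_{b*}\O=\bigoplus_{\eta\in S_b}\eta$. Hence $h^1(\pi_b^*E)\le h$.
\end{proof}

\subsection{Gluing and smoothing}
Let $X$ be smooth projective of dimension $r+1\ge3$. Projectivized bundles will parametrize lines. An \emph{immersed curve} is an unramified map $B\to X$ from a projective nodal curve. We write $B_1\cup B_2$ for the abstract curve glued at the specified nodes only, even if the images meet elsewhere or coincide.

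The normal bundle $N_B$ is the dual of $\ker(\Omega_X|_B\to\Omega_B)$ and is locally free of rank $r$. We use the following standard facts \cite{hh}, \cite[\S2]{ghs}.
\begin{itemize}
\item If $H^1(N_B)=0$, the deformation space of $B\to X$ is smooth with tangent space $H^0(N_B)$. If $H^1(N_B\otimes\m_y)=0$ for a node $y$, then a general deformation smooths $y$.
\item If $B=B_1\cup B_2$ and $\Sigma=B_1\cap B_2$, then $N_B|_{B_1}$ is the up modification of $N_{B_1}$ at the points of $\Sigma$, in the tangent directions of $B_2$.
\end{itemize}
In the second situation, a finite subscheme $T\subset B$ gives a residual sequence
\begin{equation}\label{residual}
0\to N_B|_{B_1}(-\Sigma)\otimes\I_{T_1}\to N_B\otimes\I_T\to N_B|_{B_2}\otimes\I_{T\cap B_2}\to0.
\end{equation}
Here $T_1\subset T\cap B_1$ and $\len T_1=\len T-\len(T\cap B_2)$.

\begin{defn}
An immersed curve $B$ is \emph{supple} if $H^1(N_B\otimes\I_T)=0$ for every subscheme $T\subset B$ of length at most $4$.
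\end{defn}
This is an open condition, because relative Hilbert schemes of points are proper.

\begin{lem}\label{smooth}
A general deformation $C$ of a connected supple curve is smooth, embedded and supple. Two general points of $C$, with their tangent directions, form a general point of $\P(T_X)\times\P(T_X)$.
\end{lem}
\begin{proof}
Taking $T$ to be a node shows that all nodes are smoothed. On a smooth supple curve, $H^0(N)\to N|_{2p+2q}$ is surjective for all $p\ne q$. So the space of deformations with two distinct marked points is smooth over $\P(T_X)^2$. This proves the last assertion. It also shows that the pairs of points with equal image in $X$ have codimension $r+1>2$, so a general deformation is injective.
\end{proof}

\begin{lem}\label{glue}
(i) If $B_1,B_2$ are supple and are glued in at most two nodes, then $B_1\cup B_2$ is supple.

(ii) Let $B=C\cup\bigcup R_i$, where $C$ is smooth but possibly disconnected, and the $R_i$ are disjoint smooth supple curves, each glued to $C$ in a set $\Sigma_i$ of at most $k$ nodes. Assume that $H^1(N_B|_{R_i}(-\Sigma_i))=0$ for all $i$, and that $H^1(N_B|_C(-D))=0$ for all effective $D$ of degree at most $4k+4$. Then $B$ is supple.
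\end{lem}
\begin{proof}
Let $T$ have length $4$.

(i) We have $\len(T\cap B_1)+\len(T\cap B_2)\ge4$, so we may assume $\len(T\cap B_2)\ge2$. Then $\I_{T_1}(-\Sigma)$ has colength at most $4$, and both outer terms of \eqref{residual} have $H^1=0$.

(ii) Apply \eqref{residual} with $B_2$ the union of the $R_i$ that meet $T$. There are at most four of these. The right-hand term has $H^1=0$ because the $R_i$ are supple. The left-hand term is an extension of some $N_B|_C(-D)$, with $\deg D\le4k+4$, by the sum of the $N_B|_{R_i}(-\Sigma_i)$ over the remaining $i$. So it too has $H^1=0$.
\end{proof}

\section{Rational curves in hypersurfaces of index at least two}\label{rational-sec}
In this section we prove Theorem \ref{rational}, and $X$ is as in that theorem. Thus $\iota\ge2$ and $r=n-2=\iota+d-3$.

\subsection{Lines}
Let $F$ be the scheme of lines and $\U\subset\P(T_X)$ the universal line. Both are smooth. A line $L$ is \emph{free} if $N_L$ is globally generated. In that case
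\[N_L\simeq(\iota-2)\O(1)\oplus(d-1)\O,\]
and we denote the first summand by $N_L^+$. The map $\U\to X$ is smooth along free lines, and all lines through a general point are free \cite[II.3]{kollar}. By a general line we mean a general point of some component of the locus of free lines.

Let $q$ be a smooth point of an immersed curve $B$. A free line $L'$ through $q$ is \emph{well placed} if the image of $T_qB$ in $N_{L'}|_q$ is not contained in $N^+_{L'}|_q$. This is an open condition, and it implies
\begin{equation}\label{placed}
N_{B\cup L'}|_{L'}\simeq(\iota-1)\O(1)\oplus(d-2)\O.
\end{equation}
For a line $L$, let $Z_L$ be the scheme-theoretic intersection $\U\cap\P(T_X|_L)$. It parametrizes pairs $(q,L')$ with $q\in L\cap L'$.

\begin{lem}\label{zl}
For a general line $L$, the scheme $Z_L$ is smooth of pure dimension $\iota-1$. It has a component $Z$, dominating $L$, at whose general point $(q,L')$ the line $L'$ is well placed with respect to $L$.
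\end{lem}
\begin{proof}
Let $\U^\circ$ be the universal free line. It is smooth over $X$ of relative dimension $\iota-2$. So $\U^\circ\times_X\U$ is smooth of dimension $\dim F+\iota-1$. Its fibre over $[L]$ is $Z_L$, and the first assertion follows by generic smoothness.

For general $q\in X$, the fibre $\U_q\subset\P(T_qX)$ is a smooth complete intersection of type $(2,\dots,d)$. Its tangent space at $L'$ is $H^0(N_{L'}(-q))$. Hence its embedded tangent space at $L'$ is the projectivized preimage of $N^+_{L'}|_q$ in $T_qX$. Now $\U_q$ is either a set of $d!$ points, or irreducible and nonlinear. In both cases a general point $L\in\U_q$ lies off the embedded tangent space at some $L'$. Take for $Z$ the component through $(q,L')$. It dominates $L$ because $Z_L\to L$ is smooth at that point.
\end{proof}

\subsection{Attaching a line}
A twisted conormal section $\xi$ along $L$ is a fibrewise linear form on $T_X|_L$. It therefore defines a section $\hat\xi$ of a line bundle on $\P(T_X|_L)$. We say that $\xi$ is \emph{double} at $z\in Z_L$ if $\hat\xi|_{Z_L}$ vanishes to order at least $2$ at $z$.

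\begin{lem}\label{attach}
Let $B$ be an immersed curve having a line $L$ as a component. Let $q\in L$ be a smooth point of $B$, let $L'$ be well placed at $q$, and put $B'=B\cup_qL'$. Let $A$ be a line bundle on $B'$ which is trivial on $L'$. Then the restriction map
\[H^0(N_{B'}^*\otimes A)\to H^0(N_B^*\otimes A)\]
is injective, and its image consists of sections double at $z=(q,L')$.
\end{lem}
\begin{proof}
By \eqref{placed}, $H^0(N^*_{B'}|_{L'}(-q))=0$. This gives injectivity.

Since $Z_L\to L$ is smooth at $z$, it suffices to show that $\hat\xi$ vanishes to order $2$ along each analytic arc in $Z_L$ through $z$ that is \'etale over $L$. Such an arc gives a germ of ruled surface $S\to X$, with central ruling $L'$ and with the germ of $L$ as a section. Pulling back equations sends $\xi$ to a section of $\O_S(-L-L')|_{L\cup L'}$. On $L'$ this line bundle has degree $-1$, so the section vanishes there.

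Choose coordinates $x,y$ on $S$ near $q$ such that $L=\{y=0\}$, the rulings are the curves $x=\text{const}$, and $L'=\{x=0\}$. The pullback of $\xi$ is then $\varphi\,d(xy)$ with $\varphi(0,y)=0$. The value of $\hat\xi$ along the arc is $\xi(\partial_y)=x\varphi(x,0)$, which is divisible by $x^2$.
\end{proof}

The key point is that such a double point always imposes the expected number of conditions.

\begin{prop}\label{key}
Let $L$ and $Z$ be as in Lemma \ref{zl}. Let $V\subset H^0(N_L^*(m))$, with $m=0$ or $1$, be a subspace of dimension $k\geq1$ that injects into the general fibre of $N_L^*(m)$. Then, for general $z\in Z$, the sections in $V$ that are double at $z$ form a space of dimension $\max(0,k-\iota)$. Moreover $z$ is not a base point of $V$.
\end{prop}
\begin{proof}
Multiplying by a linear form, we may assume $m=1$. The last assertion follows from the first, which shows that $V$ does not vanish identically on $Z$.

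Let $z=(q,L')$ be general, and suppose that $V\to\O_{Z,z}/\m_z^2$ has rank less than $\min(k,\iota)$. We claim that some nonzero $\xi\in V$ is double along an irreducible projective curve $\Gamma\subset Z$ through $z$. This is clear if $V$ vanishes on $Z$. Otherwise $V$ defines a rational map $\phi:Z\dashrightarrow\P(V^*)$, and the rank in question is $\dim\phi(Z)+1$. So $\phi$ has positive-dimensional fibres and is not dominant. A hyperplane tangent to $\phi(Z)$ at $\phi(z)$ then gives a section which is double along the fibre through $z$. This proves the claim.

We next compute the normal bundle of $Z$ in $\P(T_X|_L)$. Write $\P^n=\P(W)$. On the variety of pointed lines in $\P^n$, let $\O(-1)\subset U\subset W\otimes\O$ be the tautological flag. Let
\[\ell=(U/\O(-1))^*\subset U^*\]
be the bundle of linear forms on the line that vanish at the marked point. The equation of $X$ gives a section of $S^dU^*$ whose zero scheme is $\U$. Its image modulo the subbundle
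\[\mathcal E=\ell^2\otimes S^{d-2}U^*\]
has zero scheme $\P(T_X)$. Hence $\U$ is the zero scheme of a section of $\mathcal E$ on $\P(T_X)$. As $Z_L$ is smooth of codimension $d-1=\operatorname{rk}\mathcal E$ in $\P(T_X|_L)$, its normal bundle is $\mathcal E|_{Z_L}$.

The tautological line bundle of $\P(T_X)$ is $\ell^{-1}(1)$, so $\hat\xi$ is a section of $\ell$. Since $\xi$ is double along $\Gamma$, the differential of $\hat\xi$ gives a map $\mathcal E|_\Gamma\to\ell|_\Gamma$. This map is nonzero at $z$, because $\xi(q)\ne0$ by the hypothesis on $V$. Thus we have a nonzero map
\[S^{d-2}U^*|_\Gamma\to\ell^{-1}|_\Gamma.\]
Its source is globally generated, so $\deg\ell^{-1}|_\Gamma\ge0$.

On the other hand, let $W_L\subset W$ be the subspace corresponding to $L$. Over $\Gamma$ the marked point lies on $L$, so there is a natural map
\[\ell^{-1}=U/\O(-1)\to(W/W_L)\otimes\O_\Gamma,\]
which is nonzero because $L'\ne L$. As its source has nonnegative degree, its image is a constant line. Hence all the lines parametrized by $\Gamma$ lie in the plane spanned by $L$ and $L'$. There are infinitely many of them, so this plane lies in $X$.

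The normal bundle $\O(1)$ of $L'$ in the plane is then contained in $N^+_{L'}$, and its fibre at $q$ is spanned by $T_qL$. This contradicts the fact that $L'$ is well placed.
\end{proof}

\subsection{The induction}
Let $B$ be a connected immersed curve of genus $0$ and degree $e$, and $A$ a line bundle of total degree $a$ on $B$. Then $\chi(N_B^*\otimes A)$ equals
\[k_e(a):=r(a+1)-\iota e+2.\]
On a union $C\cup L$ we write $(a,b)$ for the twist of degree $a$ on $C$ and $b$ on $L$.

\begin{proof}[Proof of Theorem \ref{rational}]
We prove the following for all $e\ge1$.

$(S_e)$ \emph{There is an immersed curve $B=C\cup_pL$, with $C\simeq\P^1$ of degree $e$ and $L$ a well placed line, such that}
\begin{itemize}
\item[(a)] \emph{$N_C$ and $N_B|_C$ are balanced;}
\item[(b)] \emph{$h^0(N_B^*(a,0))=\max(0,k_{e+1}(a))$ whenever $k_{e+1}(a)\le d-3$.}
\end{itemize}

Assume $(S_e)$. These conditions are open. Since $H^1(N_C(-p))=0$, the curve $C$ follows any small deformation of $(L,p)$. So we may assume $L$ is general. Let $a$ be the unique integer for which $k:=k_{e+1}(a)$ lies in $[1,r]$.

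\emph{Step 1. There is a line bundle $A$ of degree $a$ on $B$, of degree $0$ or $1$ on $L$, such that}
\begin{equation}\label{step}
h^0(N_B^*\otimes A)=k,\qquad h^0(N_B^*\otimes A(-q))=0\quad\text{for }q\in L\setminus p.
\end{equation}

Suppose $k\le d-3$, and take $A=(a,0)$. The first equality is (b). By \eqref{placed}, a section vanishing at $q$ vanishes on $L$. It is therefore a section of $N_B^*|_C(a-1)\subset N_C^*(a-1)$. The latter bundle has Euler characteristic $k+\iota-r\le0$, so it has no sections by (a).

Suppose $k\ge d-2$, and take $A=(a-1,1)$. By \eqref{placed} there is an exact sequence
\[0\to(\iota-1)\O_L(-1)\oplus(d-2)\O_L\to N_B^*\otimes A\to N_B^*|_C(a-1)\to0.\]
The quotient has Euler characteristic $k-(d-2)\ge0$, so its $H^1$ vanishes by (a). Hence $H^1(N_B^*\otimes A)=0$, which gives the first equality. The second follows from (b), since $A(-q)=(a-1,0)$ and $k_{e+1}(a-1)=k-r\le0\le d-3$.

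\emph{Step 2.} By \eqref{step}, restriction to $L$ identifies $V=H^0(N_B^*\otimes A)$ with a space satisfying the hypothesis of Proposition \ref{key}. Choose a general $(q,L')\in Z$, put $B'=B\cup_qL'$, and extend $A$ trivially over $L'$. Lemma \ref{attach} and Proposition \ref{key} give
\begin{equation}\label{next}
h^0(N_{B'}^*\otimes A)\le\max(0,k-\iota),\qquad h^0(N^*_{B'}|_B\otimes A)=k-1.
\end{equation}
For the second equality, note that $N^*_{B'}|_B$ consists of the conormal sections vanishing on $T_qL'$.

\emph{Step 3.} Since $N_B|_C$ and $N_B|_L$ are globally generated, $H^1(N_B\otimes\m_p)=0$. So $B$ smooths to a rational curve $C'$ of degree $e+1$. As $L'$ is free, it follows this deformation. We obtain a deformation $B''=C'\cup L''$ of $B'$ with $L''$ well placed.

By \eqref{step} and semicontinuity, $H^1(N^*_{C'}(a))=0$ and $H^0(N^*_{C'}(a-1))=0$. So $N_{C'}$ is balanced. The subsheaf $N^*_{B''}|_{C'}(a-1)$ has no sections either, and $H^1(N^*_{B''}|_{C'}(a))=0$ by \eqref{next}. So $N_{B''}|_{C'}$ is balanced. This proves (a) for $B''$.

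The inequality $k_{e+2}(a')\le d-3$ is equivalent to $k_{e+1}(a')\le r$, that is, to $a'\le a$. For $a'=a$, condition (b) follows from \eqref{next}. For $a'<a$, the space $H^0(N^*_{B''}(a',0))$ injects into $H^0(N^*_{C'}(a'))=0$. This proves $(S_{e+1})$.

To start the induction, take for $B$ a general line $L$, with $A=\O$, $a=0$ and $k=d-1$. Then \eqref{step} holds. Steps 2 and 3, with $C'=L$ and no smoothing, give $(S_1)$.

It remains to see that a general deformation of $f:C\to X$ is an embedding when $e\ge2$. The balanced bundle $N_C$ has degree $\iota e-2\ge2$, so it has at least two positive summands. Since $h^1(f^*T_X(-2))=h^1(N_C(-2))$, the globally generated bundle $f^*T_X$ has at least three. For fixed $x\ne y$ in $C$, the condition $f(x)=f(y)$ therefore has codimension at least $3$ in the space of maps. Hence a general deformation is injective.
\end{proof}

\section{Curves of higher genus}\label{genus-sec}
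The passage to higher genus does not use that $X$ is a hypersurface.

\begin{thm}\label{transfer}
Let $X$ be a Fano manifold of dimension $r+1\ge3$ with $-K_X=\iota H$, where $H$ is ample and is used to measure degrees. Let $e_1$ be a multiple of $r$ with $\iota e_1\ge4r$. Assume that $X$ has a balanced immersed rational curve of every degree at least $e_1$. Then $X$ contains a smooth balanced curve of genus $g$ and degree $e$ in each of the following cases:

(i) $e\ge(g+1)e_1$;

(ii) $r\ge3$ and $\iota e-(r-2)(g-1)\ge c(X)$;

(iii) $r=2$ and $e\ge\varepsilon g+c(X,\varepsilon)$, for any $\varepsilon>0$.
\end{thm}

We keep these hypotheses throughout the section. A connected immersed curve has $\chi(N)=\iota e-(r-2)(g-1)$. The normal bundle of a balanced rational curve of degree at least $e_1$ has degree at least $4r-2\geq 3r$. So all its summands have degree at least $3$, and the curve is supple.

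\subsection{Tails and handles}
Say that an immersed curve $B$ has \emph{excess at most} $\delta$ if there is an effective divisor $D$ on its smooth locus with
\[H^0(N_B(-D))=0,\qquad r\deg D\le\chi(N_B)+\delta.\]
This property is preserved by small deformations of $B$ and $D$.

\begin{lem}\label{tail}
Attaching a balanced rational curve $P$ at one point raises the excess by at most $3r$.
\end{lem}
\begin{proof}
Let $B'=B\cup_pP$, and let $D$ be as above and disjoint from $p$. Take a general divisor $D'$ on $P$ of degree $\lceil(\iota\deg P-2)/r\rceil+2$. Since $N_{B'}|_P\subset N_P(p)$, we have $H^0(N_{B'}|_P(-D'))=0$. Since $N_{B'}|_B(-p)\subset N_B$, it follows that $H^0(N_{B'}(-D-D'))=0$. Finally $r\deg D'\le\iota\deg P+3r$ and $\chi(N_{B'})=\chi(N_B)+\iota\deg P$.
\end{proof}

\begin{lem}\label{handle}
Let $C$ be a smooth connected supple curve of genus $g$ and degree $e$, and let $j\ge0$. Assume that $C$ is balanced or has excess at most $2j$. Then $X$ contains a smooth supple balanced curve of genus $g+j$ and degree $e+je_1$.
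\end{lem}
\begin{proof}
Put $\kappa=\iota e_1/r$. A balanced rational curve $R$ of degree $e_1$ has
\[N_R\simeq(r-2)\O(\kappa)\oplus2\O(\kappa-1).\]
Two general up modifications turn this into $r\O(\kappa)$.

Take $C$ general in its family, and apply Lemma \ref{smooth} to both $C$ and $R$. Given general $p,q\in C$ and general tangent directions to $X$ at $p$ and $q$, there is such a curve $R$ through $p,q$ with these directions. Moreover the tangent directions of $C$ are general with respect to $R$.

Attach $j$ such handles $R_i$ at general pairs $p_i,q_i$, obtaining a curve $B$ of the required genus and degree. It is supple by Lemma \ref{glue}(i). We have $N_B|_{R_i}\simeq r\O(\kappa)$. The bundle $N_B|_C$ is obtained from $N_C$ by $2j$ general up modifications, so it is balanced by Lemma \ref{modify}(ii).

Let $D'$ consist of $\kappa-1$ general points on each $R_i$. Then $N_B|_{R_i}(-D'-p_i-q_i)\simeq r\O(-1)$ has no cohomology. Hence, for $D_t$ general on $C$,
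\[H^m(N_B(-D'-D_t))=H^m(N_B|_C(-D_t)),\qquad m=0,1.\]
One of these two groups vanishes for each $t$, and $H^1$ vanishes for $t=0$. By semicontinuity and Lemma \ref{smooth}, a general deformation of $B$ is as required.
\end{proof}

Applying Lemma \ref{handle} with $j=g$ to a balanced rational curve of degree $e-ge_1$ proves Theorem \ref{transfer}(i), with a supple curve.

\subsection{A curve with Euler characteristic zero}\label{critical-sec}
Let $a$ be large, with $aH$ very ample. Let $G$ be the open subset of the Grassmannian of $r$-dimensional subspaces of $H^0(\O_X(aH))$ that cut out a smooth curve $C$. We also write $C\in G$. Such a curve is connected and has $N_C=r\O_C(aH)$ and $K_C=\O_C((ra-\iota)H)$. Therefore
\begin{equation}\label{ci}
\chi(\O_C(aH))=\tfrac12(\iota-(r-2)a)\deg C.
\end{equation}

\begin{prop}\label{critical}
Assume $r\ge3$. There is a connected immersed curve
\[Y=\bigcup C_\alpha\cup\bigcup R_\ell\]
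with $\chi(N_Y)=0$ and the following properties.

(i) The $C_\alpha$ are disjoint and each is a general member of $G$. For each $\alpha$, the bundle $N_Y|_{C_\alpha}\otimes\eta$ has no cohomology for some $\eta\in\Pic^0(C_\alpha)$.

(ii) The $R_\ell$ are disjoint smooth supple curves. If $\Sigma_\ell$ is the set of nodes on $R_\ell$, then $N_Y|_{R_\ell}(-\Sigma_\ell)$ has no cohomology.
\end{prop}
\begin{proof}
By \eqref{ci}, $\nu:=-\chi(N_C)$ is positive for $C\in G$, and $H^0(N_C\otimes\eta)=0$ for general $\eta\in\Pic^0(C)$.

By Theorem \ref{transfer}(i), there are smooth supple balanced elliptic curves of degree $(r-1)m$ for $m$ large. Put $k=\iota m$. Let $M$ be an irreducible open subset of the Hilbert scheme consisting of such curves $R$. Then $\dim M=\chi(N_R)=(r-1)k$. Consider the variety
\[J=\{(R,x_1,\dots,x_k,C_1,\dots,C_k):\ R\in M,\ C_i\in G,\ x_i\in R\cap C_i\},\]
with the $x_i$ distinct. The members of $G$ through a given point form an irreducible family of codimension $r$ and take a general tangent direction there. So $J$ is irreducible, of dimension
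\[(r-1)k+k+k(\dim G-r)=k\dim G.\]

At a general point of $J$, the kernel $N'$ of
\[N_R\to\bigoplus_iN_R|_{x_i}/T_{x_i}C_i\]
has no cohomology, by Lemma \ref{ultra}. The tangent space to the fibre of $J\to G^k$ is $H^0(N')$. Hence $J\to G^k$ is dominant and generically finite. Also, by Lemma \ref{smooth}, for each $i$ the triple $(C_i,x_i,T_{x_i}R)$ is general in the irreducible variety
\[J'=\{(C,x,w):\ C\in G,\ x\in C,\ w\in\P(T_xX)\}.\]

Let $K\subset\mathbb C$ be a countable algebraically closed field over which all these varieties are defined. Choose curves $C_\alpha\in G$, indexed by the grid $\{1,\dots,k\}^\nu$, which are generic and algebraically independent over $K$. For each line $\ell$ of the grid parallel to a coordinate axis, choose a point of $J$ over $(C_\alpha)_{\alpha\in\ell}$. By dimension, this point is generic over $K$. Let $R_\ell$ be its elliptic curve, and glue $R_\ell$ to the $C_\alpha$, $\alpha\in\ell$, at the $k$ marked points.

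Fix $\alpha$, and let $K_\alpha$ be the algebraic closure of $K(C_\alpha)$. There are $\nu$ lines $\ell$ through $\alpha$. Each gives a point $z_\ell\in\P(T_X|_{C_\alpha})$, namely the point of attachment of $R_\ell$ with its tangent direction. Since $J\to J'$ is dominant, $z_\ell$ is generic over $K_\alpha$. It is algebraic over the field generated by the $C_\beta$ with $\beta\in\ell$. Two of the lines $\ell$ have only $\alpha$ in common. Therefore the $\nu$ points $z_\ell$ are \emph{jointly} generic over $K_\alpha$.

In particular the gluing produces an immersed nodal curve $Y$, which is connected because the grid is. Choose $\eta$ defined over $K_\alpha$ with $H^0(N_{C_\alpha}\otimes\eta)=0$, so that $h^1(N_{C_\alpha}\otimes\eta)=\nu$. By Lemma \ref{modify}(i), the $\nu$ generic up modifications at the $z_\ell$ kill $H^1$. They also bring the Euler characteristic to $0$. This proves (i).

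Property (ii) holds because $N_Y|_{R_\ell}(-\Sigma_\ell)$ is the bundle $N'$ above. Finally $\chi(N_Y)=0$ follows from (i), (ii) and \eqref{residual} with $T$ empty.
\end{proof}

\subsection{Passing to covers}
If $r\ge3$, let $Y$ and $k$ be as in Proposition \ref{critical} and its proof. If $r=2$, let $Y$ be a single general curve $C_\alpha\in G$, with no curves $R_\ell$, and put $k=1$. In this case \eqref{ci} is positive, so $H^1(N_Y\otimes\eta)=0$ for general $\eta$.

Let $\lambda$ be the degree of $Y$ and $\gamma+1$ its genus. Then
\begin{equation}\label{ratio}
\frac\lambda\gamma=\frac{r-2}\iota\quad\text{if }r\ge3,\qquad\qquad\frac\lambda\gamma=\frac2{2a-\iota}\quad\text{if }r=2.
\end{equation}

\begin{prop}\label{base}
There are constants $e_0$ and $\delta$ such that, for every $b\ge1$, $X$ contains a smooth connected supple curve of genus $1+b\gamma$, degree $b\lambda+e_0$ and excess at most $\delta$.
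\end{prop}
\begin{proof}
Put $E_\alpha=N_Y|_{C_\alpha}$. Lemma \ref{cover} gives connected \'etale covers $\pi:\tilde C_\alpha\to C_\alpha$ of degree $b$ with $h^1(\pi^*E_\alpha)\le h$, where $h$ is independent of $b$ and $\alpha$. Take $b$ copies of each $R_\ell$. Over each node of $Y$, match these copies with the $b$ preimages of the node on $\tilde C_\alpha$ in any way. The result is a connected \'etale cover $Y_b\to Y$, of genus $1+b\gamma$ and degree $b\lambda$. Its normal bundle is the pullback of $N_Y$.

Put $s=4k+4$. To each $\tilde C_\alpha$ attach $h+(r+1)s$ balanced rational tails of degree $e_1$, at general points and in general directions. This is possible by Lemma \ref{smooth}, since $C_\alpha$ passes through a general point of $X$. Call the resulting curve $B$. The total degree $e_0$ of the tails does not depend on $b$.

By Lemma \ref{modify}(iii), $H^1(N_B|_{\tilde C_\alpha}(-D))=0$ for all effective $D$ of degree at most $s$. The tails and the copies of the $R_\ell$ satisfy the hypotheses of Lemma \ref{glue}(ii). Hence $B$ is supple. By Lemma \ref{smooth} it deforms to a smooth embedded supple curve $C$ of the stated genus and degree.

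It remains to bound the excess. If $r\ge3$, then $h^0(N_C)=\chi(N_C)=\iota e_0$. A general divisor of degree $\iota e_0$ kills all sections, so the excess is at most $(r-1)\iota e_0$.

If $r=2$, then $N_{Y_b}=L\oplus L$ for a line bundle $L$. A general divisor of degree $t=h^0(L)$ kills all its sections, and $2t\le\chi(N_{Y_b})+h$. So $Y_b$ has excess at most $h$. By Lemma \ref{tail}, the excess of $B$, and hence of $C$, is bounded independently of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}(ii), (iii)]
Choose $j_0$ with $2j_0\ge\delta+3r$. We claim that a smooth balanced curve of genus $g$ and degree $e$ exists whenever
\[e\ge\frac\lambda\gamma\,g+e_0+(j_0+\gamma+1)e_1.\]
By \eqref{ratio} this proves (ii). Since $a$ can be taken arbitrarily large, it also proves (iii).

If $g\le j_0+\gamma$, the claim follows from (i). Otherwise write $g=1+b\gamma+j$ with $b\ge1$ and $j_0\le j<j_0+\gamma$. Then
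\[e_2:=e-b\lambda-e_0-je_1\ge e_1.\]
Take a general deformation of the curve of Proposition \ref{base}, and attach to it a balanced rational tail of degree $e_2$. By Lemmas \ref{glue}(i), \ref{smooth} and \ref{tail}, the union deforms to a smooth supple curve of genus $g-j$, degree $e-je_1$ and excess at most $\delta+3r\le2j$. Now apply Lemma \ref{handle}.
\end{proof}

\section{Curves in Fano hypersurfaces}\label{final-sec}
\begin{proof}[Proof of Theorems \ref{main} and \ref{explicit}]
Fix $3\le d\le n$ with $n\geq4$, and put $e_1=\lceil4/\iota\rceil(n-2)$. We check that a very general $X$ satisfies the hypothesis of Theorem \ref{transfer}. For $d<n$ this is Theorem \ref{rational}. For $d=n$ we use \cite[Theorem 20]{ran0}: for $n\ge4$ and any $e\ge n-1$, a general hypersurface of degree $n$ in $\P^n$ contains a smooth balanced rational curve of degree $e$.

Fix one such $X$ for each $d$, and apply Theorem \ref{transfer}. The curves obtained have $H^1(N)=0$, so they deform with $X$. Balance is an open condition, so for each $(g,e)$ the conclusion holds on a general hypersurface, with the same constants. Take the largest of these constants over $d$. The curves are ultra-balanced by Lemma \ref{ultra}.
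\end{proof}

\begin{proof}[Proof of Corollary \ref{points}]
A family of curves through $t$ general points has dimension at least $(n-2)t$. Regular curves move in families of dimension $\chi(g,e)$. A rational curve through a general point is free, so the same holds for it. This gives the necessity in (i) and the lower bound in (ii).

Conversely, a balanced curve with $\chi(g,e)\ge(n-2)t$ has $H^1(N(-D_t))=0$, so its deformations pass through $t$ general points. Such curves are provided by Theorem \ref{main} in case (i). In case (ii) they are provided by Theorem \ref{rational} if $d<n$, and by \cite[Theorem 20]{ran0} if $d=n$.
\end{proof}

\begin{rem}
If $d<n$, the proof applies to every $X$ as in Theorem \ref{rational}, simultaneously for all $(g,e)$, with constants depending on $X$. In particular it applies to every smooth cubic of dimension at least $3$.
\end{rem}

\begin{rem}
Let $X$ be a smooth complete intersection of multidegree $(d_1,\dots,d_s)$, of dimension at least $3$ and index at least $2$, with all $d_i\geq2$ and $\sum(d_i-1)\ge2$. Assume its scheme of lines is smooth of the expected dimension, as holds for general $X$ \cite{dm}. Then \S\ref{rational-sec} applies with $d-1$ replaced by $\sum(d_i-1)$ and $S^{d-2}U^*$ replaced by $\bigoplus S^{d_i-2}U^*$. So $X$ has balanced rational curves of every degree, and Theorem \ref{transfer} applies to it.
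\end{rem}

\end{document}
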